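\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{\bf Short Proofs for Factor-based Clustering of High-dimensional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Pan, Yao and Zhou cluster a large panel of time series by estimating
strong common factors, then weak cluster-specific factors, and then applying
$K$-means. We give a short proof of their convergence rates for the two loading
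spaces and for the clusters. The spectral part rests on two elementary
inequalities for the data matrix. The clustering part is one comparison of
traces, and it improves the misclassification rate from $p^{-\delta/2}$ to
$p^{-\delta}$, where $p$ is the number of series and $p^{1-\delta}$ is the order
of the cluster sizes. We also prove their theorem on eigenvalue ratios, whose
last clause needs a non-degeneracy condition on the noise.
\end{abstract}

\section{Introduction}

Factor models offer a natural way to group time series: a few factors drive the
whole panel, and each group has further factors of its own. Ando and Bai (2017)
fitted such a model by iterated least squares. Zhang, Pan, Yao and Zhou (2024),
ZPYZ hereafter, proposed a non-iterative method built on the eigenanalysis of
Lam and Yao (2012). Their main result is that this method recovers the common
loading space, the cluster-specific loading space and the clusters at explicit
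rates. It is stated in their Theorems 1, 2 and 7; their Theorem 3 concerns the
numbers of factors. We use the numbering of the arXiv version. Since then, He
{\sl et al.}\ (2025) have extended the method to matrix-valued series, Qiao
{\sl et al.}\ (2025) have treated other factor strengths with finitely many
factors, and Chen {\sl et al.}\ (2026) have studied groups that share a loading
vector.

Our aim is a simple proof of the result of ZPYZ. The usual route, as in Lam and
Yao (2012), treats a sum $\wh M$ of squared sample autocovariance matrices as a
perturbation of its population version. Here that route meets two obstacles.
The population matrix can have eigenvalues of an order between those of the
strong and the weak factors (Example 1 of ZPYZ). Moreover, what remains of the
strong factors after their estimated space is projected out can be as large as
the weak factors.

We avoid the population version of $\wh M$ altogether, by three observations.
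(i) The lag-zero term of $\wh M$ forces its leading eigenvectors to be almost
annihilated by any matrix that almost annihilates the data (Lemma~\ref{l1}).
(ii) The residue of the strong factors lies almost in the \emph{sum} of the two
loading spaces. So we estimate that sum, and obtain the weak loading space by
subtraction. (iii) A low-rank change of the time shift removes the factors from
a sample autocovariance matrix exactly, cross terms included (Lemma~\ref{l2}).

The tools have well-known ancestors. Lemma~\ref{l1} is a one-sided bound in the
spirit of Wedin (1972) and of the eigenvector identity used by Bai and Ng
(2023). Lemma~\ref{l2} applies Wedderburn's rank reduction; see Chu
{\sl et al.}\ (1995). For clustering we use the trace form of $K$-means (Zha
{\sl et al.}\ 2001), a comparison of distances between partitions as in
Meil\u{a} (2012), row normalization as in Lei and Rinaldo (2015), and a
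curvature argument as in Vu and Lei (2013). We know of no earlier proof along
these lines. The proofs of ZPYZ are in an online supplement that we have not
seen, so we cannot compare line by line, and standard steps may coincide.

Sections~\ref{s2} and \ref{s3} recall the model and the algorithm.
Sections~\ref{s4} and \ref{s5} state the results: our Theorems 1--5 correspond
to Theorems 1--5 of ZPYZ, and our Theorem~\ref{t6} strengthens their Theorem 7.
Section~\ref{s6} corrects two side statements of ZPYZ, the last clause of their
Theorem 3 and their Theorem 6. Complete proofs follow that section.

For a matrix $H$, we write $\sigma_j(H)$ for its $j$-th largest singular value,
$\|H\|=\sigma_1(H)$, $\|H\|_F$ for the Frobenius norm, and $|H|$ for the
entrywise absolute value. Projections are orthogonal. The positive constants
$c,C$ do not depend on $n$ or $p$ and may change from line to line. ``Whp''
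means with probability tending to one.

\section{Models}\label{s2}

We observe the $p$-vectors $y_1,\dots,y_n$, with coordinates in an unknown order,
from
\[
y_t=Ax_t+Bz_t+\varepsilon_t,\qquad
B=\begin{pmatrix}\diag(B_1,\dots,B_d)\\0\end{pmatrix}.
\]
Here $A$ is $p\times r_0$ and $B_j$ is $p_j\times r_j$, with all $r_j\ge1$. The
rows occupied by $B_j$ form the cluster $\J_j$. Put $r=r_1+\dots+r_d$, $m=r_0+r$,
$p_0=p_1+\dots+p_d$ and $\J=\{1,\dots,p_0\}$. The other $p_{d+1}=p-p_0$ series
are in no cluster. An integer $k_0\ge0$ and numbers $\delta,q_0\in(0,1)$ are
fixed. Write $\Sigma_{x,z}(k)=\cov(x_{t+k},z_t)$, and define $\Sigma_{z,x}(k)$,
$\Sigma_x(k)$ and $\Sigma_z(k)$ likewise.

\begin{assu}\label{a1}
$\max_{0\le j\le d}r_j\le C$, $d=O(p^\delta)$, and $p_j\asymp p^{1-\delta}$ for
$1\le j\le d$.
\end{assu}

\begin{assu}\label{a2}
$A^\top A=I_{r_0}$, $B^\top B=I_r$ and $\|A^\top B\|\le q_0$.
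\end{assu}

\begin{assu}\label{a3}
The processes $y_t,x_t,z_t$ are strictly stationary, and $x_t,z_t$ are
uncorrelated with every $\varepsilon_s$. The components of $p^{-1/2}x_t$ and
$p^{-(1-\delta)/2}z_t$ have bounded fourth moments. For $0\le k\le k_0$, all
singular values of $\Sigma_x(k)$ are of order $p$, all those of $\Sigma_z(k)$
are of order $p^{1-\delta}$,
$\|\Sigma_{x,z}(k)\|+\|\Sigma_{z,x}(k)\|=O(p^{1-\delta/2})$, and the matrices
\begin{equation}\label{cc}
\Sigma_x(k)^{-1/2}\Sigma_{x,z}(k)\Sigma_z(k)^{-1/2},\qquad
\Sigma_z(k)^{-1/2}\Sigma_{z,x}(k)\Sigma_x(k)^{-1/2}
\end{equation}
have norms at most $q_0$. The $\psi$-mixing coefficients of $y_t$ satisfy
$\sum_{h\ge1}\min\{1,\psi(h)\}\le C$.
\end{assu}

\begin{assu}\label{a4}
$\varepsilon_t=Ge_t$ for a non-random $p\times p$ matrix with $\|G\|\le C$, and
either
\begin{description}
\item[\rm(i)] $e_t=\sum_{s\ge0}\phi_s\eta_{t-s}$, where $\sum_s|\phi_s|\le C$ and
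the $\eta_{t,i}$ are i.i.d.\ with mean $0$, variance $1$ and
$\E\eta_{t,i}^4\le C$; or
\item[\rm(ii)] the components of $e_t$ are independent, centred, weakly
stationary series, and $\wt e_i=(e_{1,i},\dots,e_{n,i})^\top$ satisfies
$(\E|\wt e_i^{\top}v|^\beta)^{1/\beta}\le C\sqrt\beta$ for all $i$, all
$\beta\ge1$ and all unit vectors $v$.
\end{description}
\end{assu}

\begin{rmk}
These are Assumptions 1--4 of ZPYZ, slightly weakened. Their moment and mixing
bounds have to be read as uniform in $p$, with the factors on their original
scale, and we have written them so. Their bound on $\sum_h h\psi(h)^{1/2}$
implies our mixing condition. We do not need their irreducibility condition on
$B_j$, nor positive variances in (ii). The matrices $\Sigma_x(k),\Sigma_z(k)$
need not be symmetric, and any choice of their square roots is allowed in
\eqref{cc}.
\end{rmk}

\section{The clustering algorithm}\label{s3}

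With $\bar y$ the sample mean, let
\[
\wh\Sigma_y(k)=\frac1n\sum_{t=1}^{n-k}(y_{t+k}-\bar y)(y_t-\bar y)^\top,\qquad
\wh M=\sum_{k=0}^{k_0}\wh\Sigma_y(k)\wh\Sigma_y(k)^\top,\qquad
\alpha=\frac{p^\delta r}{n}+p^{-\delta}.
\]
The procedure of ZPYZ has five steps.

\begin{description}
\item[Step 1] (Numbers of factors.) Put
$\Lambda_j=p^{-2}\sum_{k=0}^{k_0}(1-k/n)\sigma_j(\wh\Sigma_y(k))^2$,
$\wh R_j=\Lambda_j/\Lambda_{j+1}$ and $\wh R_0=1$. For a given $J_0$, estimate
$r_0$ and $m$ by the positions of the two largest local maxima of $\wh R_j$ over
$1\le j<J_0$.

\item[Step 2] (Common loadings.) The columns of $\wh A$ are $r_0$ leading
orthonormal eigenvectors of $\wh M$.

\item[Step 3] (Cluster-specific loadings.) Recompute $\wh M$ from
$(I-\wh A\wh A^\top)y_t$. The columns of $\wh B$ are $r$ leading orthonormal
eigenvectors of the new matrix.

\item[Step 4] (Screening.) With $\wh b_i^\top$ the $i$-th row of $\wh B$, retain
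$\wh\J=\{i:\|\wh b_i\|>\omega_p\}$, where
\begin{equation}\label{om}
p^{-1}=o(\omega_p^2),\qquad \omega_p^2=o(p^{\delta-1}),\qquad
\alpha\omega_p^{-2}=o(p^{1-\delta}).
\end{equation}

\item[Step 5] ($K$-means.) Let $\wh R$ be the matrix with entries
$|\wh b_i^\top\wh b_l|/(\|\wh b_i\|\|\wh b_l\|)$, $i,l\in\wh\J$. Split its rows
into $d$ non-empty classes that minimize the within-class sum of squares.
\end{description}

Steps 2--5 are analysed with the true $r_0$, $r$ and $d$; compare Remark 3(iv)
and Theorem 7 of ZPYZ. Remark~\ref{plug} covers estimated $r_0$ and $r$.

\section{Asymptotic properties of the factor estimates}\label{s4}

From now on $n,p\to\infty$ with $n=O(p)$. Let $P_*$ be the projection onto the
column space of $(I-AA^\top)B$.

\begin{theorem}\label{t1}
Under Assumptions \ref{a1}--\ref{a4},
$\|\wh A\wh A^\top-AA^\top\|=O_p(n^{-1/2}+p^{-\delta/2})$.
\end{theorem}

ZPYZ also assume $p^\delta=o(n)$ here, which is not needed.

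\begin{theorem}\label{t2}
Under Assumptions \ref{a1}--\ref{a4} and $p^\delta r=o(n)$,
\begin{align*}
\|\wh B\wh B^\top-P_*\|&=O_p(p^{\delta/2}n^{-1/2}+p^{-\delta/2}),\\
\|\wh B\wh B^\top-P_*\|_F&=O_p(p^{\delta/2}n^{-1/2}r^{1/2}+p^{-\delta/2}).
\end{align*}
\end{theorem}

\begin{theorem}\label{t3}
Under the conditions of Theorem \ref{t2}:
\begin{description}
\item[\rm(i)] whp, $\wh R_j<C$ for all $j<m$ with $j\ne r_0$;
\item[\rm(ii)] $\wh R_{r_0}^{-1}=O_p(p^{-2\delta})$ and
$\wh R_m^{-1}=O_p(n^{-2}p^{2\delta})$;
\item[\rm(iii)] if also $\E\|\varepsilon_t\|^2\ge cp$, then
$\max_{m<j\le m+s}\wh R_j=O_p(1)$ for any $s=o(n)$.
\end{description}
\end{theorem}

\begin{rmk}\label{plug}
Suppose that the conditions of (iii) hold, that $r\ge2$ and that $m<J_0=o(n)$.
Then the two non-adjacent ratios $\wh R_{r_0}$ and $\wh R_m$ diverge, while the
others are uniformly $O_p(1)$. So Step 1 returns $r_0$ and $m$ whp, and all our
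rates hold with estimated numbers of factors.
\end{rmk}

\section{Asymptotic properties of the clustering}\label{s5}

Let $b_i^\top$ be the $i$-th row of $B$.

\begin{assu}\label{a5}
The entries of $AA^\top$ are $O(p^{-1})$, and $\|b_i\|^2\asymp p^{\delta-1}$ for
$i\in\J$.
\end{assu}

\begin{theorem}\label{t4}
Under Assumptions \ref{a1}, \ref{a2} and \ref{a5}, the entries of $P_*-BB^\top$
are uniformly $O(p^{-1})$. Hence any $p_i\times p_j$ block has Frobenius norm
$O(p^{-1}\sqrt{p_ip_j})$.
\end{theorem}

\begin{theorem}\label{t5}
Under Assumption \ref{a5} and the conditions of Theorem \ref{t2},
\[
|\J\setminus\wh\J|=O_p(\alpha p^{1-\delta}),\qquad
|\wh\J\setminus\J|=O_p(\alpha\omega_p^{-2})=o_p(p^{1-\delta}).
\]
\end{theorem}

A \emph{labelling} is a vector $g\in\{1,\dots,d+1\}^p$, where $d+1$ means ``no
cluster''. It \emph{partitions} a set if its first $d$ classes are non-empty and
their union is that set. Let $g_0$ be the true labelling and $\wh g$ the output
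of Steps 4--5. Let $\tau(g)$ be the number of entries where $g$ and $g_0$ differ,
minimized over permutations of the labels $1,\dots,d$. Thus
$\wh\tau=\tau(\wh g)$ counts the errors of both steps. Define $R$ as in Step 5,
with $b_i,\J$ in place of $\wh b_i,\wh\J$. When $g$ partitions $\J$, let $W(g)$
be the within-class sum of squares of the rows of $R$. The next condition is
Assumption 6 of ZPYZ after minimization over the class centres.

\begin{assu}\label{a6}
$W(g)\ge W(g_0)+c\,\tau(g)p^{1-\delta}$ for every $g$ that partitions $\J$.
\end{assu}

\begin{theorem}\label{t6}
Under Assumption \ref{a6} and the conditions of Theorem \ref{t5},
\[
\wh\tau=O_p(\alpha\omega_p^{-2}+p_0p^{-\delta}).
\]
In particular, $\wh\tau/p=O_p(p^{-\delta})$ and $\wh\tau/p_0=o_p(1)$.
\end{theorem}

\begin{rmk}
Theorem 7 of ZPYZ states that $\wh\tau/p=O_p(p^{-\delta/2})$. The present bound
remains informative when only a small fraction of the series lie in clusters.
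\end{rmk}

\section{Miscellaneous comments}\label{s6}

Nothing in this section is used in the proofs.

\medskip\noindent
{\bf Degenerate noise}. ZPYZ state Theorem \ref{t3}(iii), for fixed $s$, with no
lower bound on $G$. Some such bound is necessary. Their assumptions allow $G$ to
have rank one. Then the data have rank at most $m+1$, and the denominator of
$\wh R_{m+1}$ is zero. Qiao {\sl et al.}\ (2025, Condition 4) impose a similar
non-degeneracy condition.

\medskip\noindent
{\bf The number of clusters}. Let $\wh d$ count the eigenvalues of
$|\wh B\wh B^\top|$ above $1-1/\log n$. Theorem 6 of ZPYZ asserts that
$\wh d\ge d$ whp when $p^\delta r\log^2n=o(n)$. This can fail. Take $d$ even,
$n=p=d^3$, $\delta=1/3$, $p_j=d^2$, $r_0=r_j=1$ and $B_j=d^{-1}(1,\dots,1)^\top$.
Take $k_0=0$, with independent Gaussian white noises of the required variances
as factors and errors. Let $u$ equal $\sqrt{2/p}$ on the first $p/2$ coordinates
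and $0$ elsewhere. Let $w$ equal $0$ on those coordinates and $\pm\sqrt{2/p}$
elsewhere, with balanced signs in each cluster. Then $A=(3u+4w)/5$ satisfies
Assumptions \ref{a2} and \ref{a5}, and $P_*=BB^\top+ww^\top-AA^\top$. With
$v=|w|$, the matrix $|P_*|$ equals
\[
BB^\top+\tfrac9{25}(uu^\top+vv^\top)+\tfrac{12}{25}(uv^\top+vu^\top)
\]
up to a block diagonal error with entries $O(1/p)$, hence with norm $O(1/d)$. As
$u,v$ are orthonormal vectors in the column space of $B$, the displayed matrix
has $d$-th eigenvalue $22/25$. The Frobenius bound in Theorem \ref{t2} now gives
$\wh d<d$ whp.

The assertion is true if in addition $p_0\log n=o(p)$. By Theorems \ref{t2} and
\ref{t4}, the $\J\times\J$ submatrices of $|\wh B\wh B^\top|$ and $|BB^\top|$
then differ in norm by $O_p(\sqrt\alpha+p_0/p)=o_p(1/\log n)$. Each
$|B_jB_j^\top|$ has an eigenvalue of at least $1$, and interlacing finishes the
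argument.

\section*{Supplementary Material: proofs}

\subsection*{S.1\quad Three lemmas}

We use two textbook facts. If $\rank(H-H')\le s$, then
$\sigma_{j+s}(H)\le\sigma_j(H')$. If $P,P'$ are projections of the same rank $s$,
then
\begin{equation}\label{proj}
\|P-P'\|=\|(I-P)P'\|,\qquad \|P-P'\|_F\le\sqrt{2s}\,\|P-P'\|.
\end{equation}
Let $S_k$ be the $n\times n$ matrix with ones at the positions $(t+k,t)$ and
zeros elsewhere. Thus $S_0=I$ and $\|S_k\|\le1$. The first two lemmas hold for
any $p\times n$ matrix $Y$.

\begin{lemma}\label{l1}
Let $\sigma_s(Y)>0$, and let the columns of $H$ be $s$ leading orthonormal
eigenvectors of $M(Y)=\sum_{k=0}^{k_0}(YS_kY^\top)(YS_kY^\top)^\top$. For every
matrix $T$ with $p$ columns,
\[
\|TH\|\le\sqrt{k_0+1}\;\frac{\max_k\|TYS_kY^\top\|}{\sigma_s(Y)^2}
\le\sqrt{k_0+1}\;\frac{\|TY\|\,\|Y\|}{\sigma_s(Y)^2}.
\]
\end{lemma}

\begin{proof}
Since $M(Y)\succeq(YY^\top)^2$, its $s$-th eigenvalue is at least
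$\sigma_s(Y)^4$. Hence $\sigma_s(Y)^4HH^\top\preceq M(Y)$. Multiply by $T$ on the
left and by $T^\top$ on the right, and take norms.
\end{proof}

\begin{lemma}\label{l2}
Let $Y=DF+N$, where $F$ has $s$ rows and $FS_kF^\top$ is invertible. Then
\[
\sigma_{s+1}(YS_kY^\top)\le\|N\|^2\big\{1+\|F\|^2\|(FS_kF^\top)^{-1}\|\big\}.
\]
\end{lemma}

\begin{proof}
The matrix $S'=S_k-S_kF^\top(FS_kF^\top)^{-1}FS_k$ satisfies $FS'=0$ and
$S'F^\top=0$. So $YS'Y^\top=NS'N^\top$, and this differs from $YS_kY^\top$ by a
matrix of rank at most $s$.
\end{proof}

From now on put $\theta=p^{-\delta/2}$ and
\[
Y=(np)^{-1/2}(y_1-\bar y,\dots,y_n-\bar y),\qquad
E=(np)^{-1/2}(\varepsilon_1,\dots,\varepsilon_n).
\]
Then $\wh\Sigma_y(k)=pYS_kY^\top$ and $\wh M=p^2M(Y)$. Let $L=(A,B)$. By
Assumption \ref{a2}, $L^\top L\succeq(1-q_0)I$, so $L^+=(L^\top L)^{-1}L^\top$
has bounded norm. The projection onto the column space of $L$ is
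$\Pi=LL^+=AA^\top+P_*$. Define $X$ (with $r_0$ rows), $Z$, $F$ and $N$ by
\begin{equation}\label{def}
L^+Y=\begin{pmatrix}X\\ \theta Z\end{pmatrix},\qquad
F=\begin{pmatrix}X\\ Z\end{pmatrix},\qquad N=(I-\Pi)Y,
\end{equation}
so that $Y=AX+\theta BZ+N$.

\begin{lemma}\label{l3}
Let Assumptions \ref{a1}--\ref{a4} hold.
\begin{description}
\item[\rm(i)] $\|N\|\le\|E\|=O_p(n^{-1/2})$.
\item[\rm(ii)] For $0\le k\le k_0$ there is a non-random $\Gamma_k$ such that any
given $a\times b$ block of $FS_kF^\top-\Gamma_k$ has norm $O_p(\sqrt{ab/n})$.
\item[\rm(iii)] For large $p$, the singular values of $\Gamma_k$ and of its
leading $r_0\times r_0$ block lie in $[c,C]$.
\end{description}
\end{lemma}

\begin{proof}
(i) We obtain $N$ from $E$ by multiplying by a projection on each side. So it is
enough to show that $\|(e_1,\dots,e_n)\|=O_p(\sqrt p)$. By Lata\l a (2005), a
$p\times n$ matrix of independent centred entries with bounded fourth moments
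has expected norm $O(\sqrt p+\sqrt n)$. Under Assumption \ref{a4}(i), apply this
to $(\eta_{1-s},\dots,\eta_{n-s})$ and sum with weights $|\phi_s|$. Under
Assumption \ref{a4}(ii), Hoeffding's inequality for sub-Gaussian sums (Vershynin
2010) gives $P(|\sum_iu_i\wt e_i^\top v|>x)\le Ce^{-cx^2}$ for unit vectors
$u,v$. The norm is at most twice the maximum of these sums over $1/4$-nets of
the two spheres, which can be chosen with at most $9^{p+n}$ pairs. Take $x$ to be
a large multiple of $\sqrt{p+n}$ and use the union bound.

(ii) The columns of $F$ are $n^{-1/2}(f_t-\bar f)$, where
\[
f_t=p^{-1/2}\diag(I_{r_0},\theta^{-1}I_r)L^+(y_t-\E y_t)=f_t^0+G_1e_t .
\]
Here $f_t^0$ stacks the centred vectors $p^{-1/2}x_t$ and $p^{-(1-\delta)/2}z_t$,
and $\|G_1\|=O(p^{-(1-\delta)/2})$. The components of $e_t$ are independent and
centred with bounded fourth moments, so those of $f_t$ have bounded fourth
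moments. Put $\Gamma_k=\cov(f_{t+k},f_t)$.

If $\xi$ and $\zeta$ are functions of $(y_s)_{s\le t}$ and $(y_s)_{s\ge t+h}$,
then $|\cov(\xi,\zeta)|\le\psi(h)\E|\xi|\E|\zeta|$. For indicators this is the
definition of $\psi$, and it extends through simple functions. Together with the
Cauchy--Schwarz inequality, it gives
$|\cov(\xi,\zeta)|\le\min\{1,\psi(h)\}(\E\xi^2\E\zeta^2)^{1/2}$. As $f_t$ is a
function of $y_t$, summing covariances shows that every entry of
$n^{-1}\sum_{t\le n-k}f_{t+k}f_t^\top-\Gamma_k$ has mean square $O(1/n)$. The
same holds for $n^{-1}\sum_tf_t$, summed over any subinterval of $[1,n]$. So the
uncentred block has Frobenius norm $O_p(\sqrt{ab/n})$. Centring adds three outer
products, each of norm $O_p(\sqrt{ab}/n)$.

(iii) The factors are uncorrelated with the noise, so $\Gamma_k$ is within
$O(p^{\delta-1})$ in norm of $\Omega=\cov(f^0_{t+k},f^0_t)$. By Assumption
\ref{a3}, the four blocks $\Omega_{ij}$ and the inverses
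$\Omega_{11}^{-1},\Omega_{22}^{-1}$ are bounded. With $T_1,T_2$ the matrices in
\eqref{cc},
\[
\Omega_{11}-\Omega_{12}\Omega_{22}^{-1}\Omega_{21}
=\Omega_{11}^{1/2}(I-T_1T_2)\Omega_{11}^{1/2}.
\]
This Schur complement has bounded size $r_0$, bounded norm, and determinant of
modulus at least $(1-q_0^2)^{r_0}|\det\Omega_{11}|\ge c$. Its inverse is
therefore bounded, and so is $\Omega^{-1}$ by block inversion.
\end{proof}

\subsection*{S.2\quad Proofs of Theorems \ref{t1}--\ref{t3}}

Write $V=\theta BZ+N$, so that $Y=AX+V$.

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l3}, the singular values of $X$ lie in $[c,C]$ whp. Hence
$\sigma_{r_0}(Y)\ge c$ whp, by \eqref{def}. Since $r\theta^2=O(1)$, the same lemma
gives
\begin{align*}
\|VS_kX^\top\|&\le\theta\|ZS_kX^\top\|+\|N\|\|X\|
=O_p(\theta+\theta\sqrt{r/n}+n^{-1/2})=O_p(\theta+n^{-1/2}),\\
\|V\|^2&\le2\theta^2\|ZZ^\top\|+2\|N\|^2
=O_p(\theta^2+\theta^2rn^{-1/2}+n^{-1})=O_p(\theta+n^{-1/2}).
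\end{align*}
For $T=I-AA^\top$ we have $TYS_kY^\top=T(VS_kX^\top A^\top+VS_kV^\top)$. The first
bound of Lemma \ref{l1} yields $\|T\wh A\|=O_p(\theta+n^{-1/2})$, and
\eqref{proj} completes the proof.
\end{proof}

Now let $p^\delta r=o(n)$. Then $m^2=o(n)$ and $n^{-1/2}=o(\theta)$. By Lemma
\ref{l3}, the singular values of every $FS_kF^\top$ and $XS_kX^\top$ lie in
$[c,C]$ whp. Taking $k=0$ and using \eqref{def}, we have whp
\begin{equation}\label{sv}
\|Y\|\le C,\qquad \sigma_{r_0}(Y)\ge c,\qquad
\|V\|\le C\theta,\qquad \sigma_m(Y)\ge c\theta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $Q=I-\Pi$. As $QY=N$, Lemma \ref{l1} gives $\|Q\wh A\|=O_p(n^{-1/2})$. Step 3
uses $M(\wt Y)$, where $\wt Y=(I-\wh A\wh A^\top)Y$. By \eqref{sv} and Theorem
\ref{t1},
\begin{align*}
\sigma_r(\wt Y)&\ge\sigma_m(Y)\ge c\theta\quad\text{whp},\\
\|\wt Y\|&\le\|(I-\wh A\wh A^\top)A\|\,\|X\|+\|V\|=O_p(\theta),\\
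\|Q\wt Y\|&\le\|N\|+\|Q\wh A\|\,\|Y\|=O_p(n^{-1/2}).
\end{align*}
Apply Lemma \ref{l1} to $\wt Y$. With $T=Q$ it gives
$\|Q\wh B\|=O_p(n^{-1/2}/\theta)$. With $T=\wh A^\top$ it gives
$\wh A^\top\wh B=0$ whp. So $\wh\Pi=\wh A\wh A^\top+\wh B\wh B^\top$ is whp a
projection of rank $m$, and $\|\wh\Pi-\Pi\|=O_p(n^{-1/2}/\theta)$ by
\eqref{proj}. Finally,
\[
\wh B\wh B^\top-P_*=(\wh\Pi-\Pi)-(\wh A\wh A^\top-AA^\top).
\]
Both rates follow from Theorem \ref{t1} and \eqref{proj}, since $m=O(r)$ and
$r_0=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The sequence $\Lambda_j=\sum_k(1-k/n)\sigma_j(YS_kY^\top)^2$ is non-increasing,
and its lag-zero term shows that $\Lambda_j\ge\sigma_j(Y)^4$. Apply Lemma
\ref{l2} to $Y=AX+V$ and to $Y=(A,\theta B)F+N$. With \eqref{sv}, this gives whp
\[
c\le\Lambda_{r_0}\le\Lambda_1\le C,\qquad
c\theta^4\le\Lambda_m\le\Lambda_{r_0+1}\le C\theta^4,\qquad
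\Lambda_{m+1}\le C\|N\|^4=O_p(n^{-2}).
\]
Parts (i) and (ii) follow.

For (iii), the independence of the components of $e_t$ gives
$\var(\|\varepsilon_t\|^2)\le C\|G^\top G\|_F^2\le Cp$. So $\|E\|_F^2$ has mean at
least $c$ and variance $O(1/p)$. Put $\ell=2m+s+2=o(n)$. Then
\[
\|E\|_F^2\le\ell\|E\|^2+n\sigma_\ell(E)^2=o_p(1)+n\sigma_\ell(E)^2 ,
\]
whence $\sigma_\ell(E)^2\ge c/n$ whp. As $\rank(Y-E)\le m+1$, we obtain
$\Lambda_{m+s+1}\ge\sigma_\ell(E)^4\ge cn^{-2}$ whp. Every ratio in (iii) is at
most $\Lambda_{m+1}/\Lambda_{m+s+1}=O_p(1)$.
\end{proof}

\subsection*{S.3\quad Proofs of Theorems \ref{t4}--\ref{t6}}

Write $\kappa=p^{1-\delta}$, $K=BB^\top$ and $\wh K=\wh B\wh B^\top$. Since
$KK^\top=BB^\top$, the rows $K_i$ of $K$ have the same lengths and inner products
as the $b_i$. The same holds for the rows $\wh K_i$ and the $\wh b_i$.

\begin{proof}[Proof of Theorem \ref{t4}]
Put $A_*=(I-K)A$. Decomposing $\Pi$ in the two possible orders gives
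\[
P_*-K=A_*(A_*^\top A_*)^{-1}A_*^\top-AA^\top,\qquad
A_*^\top A_*\succeq(1-q_0^2)I .
\]
The rows of $A$ have length $O(p^{-1/2})$. Each row of $K$ has $O(\kappa)$
non-zero entries, all $O(1/\kappa)$. So the rows of $A_*$ also have length
$O(p^{-1/2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $\xi_i$ be the length of the $i$-th row of $\wh K-P_*$. By Theorems \ref{t2}
and \ref{t4},
\begin{equation}\label{row}
\|\wh K_i-K_i\|\le\xi_i+Cp^{-1/2},\qquad \sum_i\xi_i^2=O_p(\alpha).
\end{equation}
For large $p$, Assumption \ref{a5} and \eqref{om} then force
$\xi_i^2\ge c/\kappa$ when $i\in\J\setminus\wh\J$, and $\xi_i\ge\omega_p/2$ when
$i\in\wh\J\setminus\J$. Sum $\xi_i^2$ over each of these sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
Put $\rho=\alpha\omega_p^{-2}+p_0p^{-\delta}$ and $\nu=|\J\triangle\wh\J|$, so that
$\nu\le\wh\tau$. By \eqref{om}, $\rho=O(\kappa)$ and $\rho=o(p_0)$. It thus
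suffices to prove $\wh\tau=O_p(\rho)$. By Theorem \ref{t5} and \eqref{om},
$\nu=O_p(\alpha\omega_p^{-2})=o_p(\kappa)$.

\emph{The similarity matrices.} Pad $R$ and $\wh R$ with zeros to size
$p\times p$. Let $U$ have rows $K_i/\|K_i\|$ for $i\in\J$ and zero rows elsewhere.
Define $\wh U$ likewise from $\wh K$ and $\wh\J$. Then $R=|UU^\top|$ and
$\wh R=|\wh U\wh U^\top|$. The inequality
$\big\|u/\|u\|-v/\|v\|\big\|\le2\|u-v\|/\|v\|$ and \eqref{row} give
\[
\|\wh U-U\|_F^2\le\nu+C\kappa\sum_{i\in\J}(\xi_i^2+p^{-1})=O_p(\rho).
\]
Both $UU^\top$ and $R$ are block diagonal, with blocks of size $O(\kappa)$ and
entries in $[-1,1]$. So $\|U\|^2$, $\|R\|$ and the squared row lengths of $R$ are
$O(\kappa)$. Apply the bound
$\|\wh H\wh H^\top-HH^\top\|_F\le2\|H\|\|\wh H-H\|_F+\|\wh H-H\|_F^2$ first to
$H=U$ and then to $H=R$. This gives
\begin{equation}\label{R2}
\|\wh R-R\|_F=O_p(\sqrt{\kappa\rho}),\qquad
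\|\wh R^2-R^2\|_F=O_p(\kappa\sqrt{\kappa\rho}).
\end{equation}

\emph{The criterion.} For any labelling $g$, let $P_g$ be the projection onto the
span of the indicator vectors of its first $d$ classes, and put
$\Phi(g)=\tr(P_gR^2)$. If $g$ partitions $\J$, then $W(g)=\|R\|_F^2-\Phi(g)$.
Likewise, $\wh g$ maximizes $\tr(P_g\wh R^2)$ among labellings that partition
$\wh\J$. Adding a row $v$ to a class of $a$ rows with mean $\mu$ changes $\Phi$ by
$\|v\|^2-\frac a{a+1}\|v-\mu\|^2$. Hence changing one label changes $\Phi$ by at
most $C\kappa$, and $\tau$ by at most $1$.

Order the classes $\mathcal C_1,\dots,\mathcal C_d$ of $g$ so as to attain
$\tau(g)$. Since $\rank P_g\le\rank P_{g_0}$,
\begin{equation}\label{Pg}
\|P_g-P_{g_0}\|_F^2\le2\|(I-P_g)P_{g_0}\|_F^2
=2\sum_{j=1}^d\frac{\|(I-P_g)(1_{\J_j}-1_{\mathcal C_j})\|^2}{p_j}
\le\frac{C\tau(g)}{\kappa}.
\end{equation}

\emph{The comparison.} Work on the event $\nu<\min_{1\le j\le d}p_j$, which holds
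whp. Relabelling the $\nu$ indices in $\J\triangle\wh\J$ turns $g_0$ into a
labelling $g_1$ that partitions $\wh\J$. Conversely, at most $2\nu$ changes turn
$\wh g$ into a labelling $g_2$ that partitions $\J$: relabel the same indices, and
then refill each emptied class from a cluster with at least two members.
Assumption \ref{a6}, followed by the optimality of $\wh g$, gives
\begin{align*}
c\kappa(\wh\tau-2\nu)\le\Phi(g_0)-\Phi(g_2)
&\le\Phi(g_1)-\Phi(\wh g)+C\kappa\nu\\
&\le\tr\{(P_{g_1}-P_{\wh g})(R^2-\wh R^2)\}+C\kappa\nu .
\end{align*}
Since $\tau(g_1)\le\nu\le\wh\tau$, \eqref{Pg} yields
$\|P_{g_1}-P_{\wh g}\|_F\le C\sqrt{\wh\tau/\kappa}$. By the Cauchy--Schwarz
inequality and \eqref{R2},
\[
\wh\tau\le O_p(\sqrt\rho)\sqrt{\wh\tau}+O_p(\rho),
\]
and therefore $\wh\tau=O_p(\rho)$.
\end{proof}

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}
\item Ando, T. and Bai, J. (2017). Clustering huge number of financial time
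series: a panel data approach with high-dimensional predictors and factor
structures. {\sl Journal of the American Statistical Association}, {\bf 112},
1182--1198.
\item Bai, J. and Ng, S. (2023). Approximate factor models with weaker loadings.
{\sl Journal of Econometrics}, {\bf 235}, 1893--1916.
\item Chen, B., Han, Y., Ji, T. and Xu, K. (2026). Estimation and inference for
matrix factor models with unknown loading groups. {\tt arXiv:2612.15700}.
\item Chu, M.T., Funderlic, R.E. and Golub, G.H. (1995). A rank-one reduction
formula and its applications to matrix factorizations. {\sl SIAM Review},
{\bf 37}, 512--530.
\item He, Y., Ma, X., Wang, X. and Wang, Y. (2025). Factor modelling for
biclustering large-dimensional matrix-valued time series. {\tt arXiv:2502.06397}.
\item Lam, C. and Yao, Q. (2012). Factor modeling for high-dimensional time
series: inference for the number of factors. {\sl The Annals of Statistics},
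{\bf 40}, 694--726.
\item Lata\l a, R. (2005). Some estimates of norms of random matrices.
{\sl Proceedings of the American Mathematical Society}, {\bf 133}, 1273--1282.
\item Lei, J. and Rinaldo, A. (2015). Consistency of spectral clustering in
stochastic block models. {\sl The Annals of Statistics}, {\bf 43}, 215--237.
\item Meil\u{a}, M. (2012). Local equivalences of distances between clusterings:
a geometric perspective. {\sl Machine Learning}, {\bf 86}, 369--389.
\item Qiao, X., Wang, Z., Yao, Q. and Zhang, B. (2025). Weight-calibrated
estimation for factor models of high-dimensional time series.
{\tt arXiv:2505.01357}.
\item Vershynin, R. (2010). Introduction to the non-asymptotic analysis of random
matrices. {\tt arXiv:1011.3027}.
\item Vu, V.Q. and Lei, J. (2013). Minimax sparse principal subspace estimation
in high dimensions. {\sl The Annals of Statistics}, {\bf 41}, 2905--2947.
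\item Wedin, P.-\AA. (1972). Perturbation bounds in connection with singular
value decomposition. {\sl BIT}, {\bf 12}, 99--111.
\item Zha, H., He, X., Ding, C., Gu, M. and Simon, H. (2001). Spectral relaxation
for $K$-means clustering. {\sl Advances in Neural Information Processing
Systems}, {\bf 14}.
\item Zhang, B., Pan, G., Yao, Q. and Zhou, W. (2024). Factor modeling for
clustering high-dimensional time series. {\sl Journal of the American Statistical
Association}, {\bf 119}, 1252--1263. {\tt arXiv:2101.01908}.
\end{description}

\end{document}
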